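\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Coulomb's law for collinear holes via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Remove from a large hexagon a family of triangular holes of even side length
and total charge zero, placed along its horizontal axis in any order and with
any orientations. A theorem of Gilmore states that the interaction of these
holes in a sea of unit rhombi obeys Coulomb's law. This article gives a short
and self-contained proof. A single partial fraction expansion shows that the
interaction is a product of two weighted sums of Cauchy determinants, from
which the asymptotics may be read off. No hypergeometric summation or
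transformation is needed. The proof also yields an error term, valid however
different the rates at which the various distances grow.
\end{abstract}
\maketitle

\section{Introduction}

The question of how distant holes in a dimer system affect one another goes
back to Fisher and Stephenson~\cite{FS}. For holes that are unions of dimers,
Kenyon~\cite{Ken} expressed the answer as a determinant. For general holes in
the hexagonal lattice, Ciucu~\cite{CiuPNAS} conjectured that they behave like
point charges in two dimensional electrostatics. He proved this for certain
symmetric arrangements in the plane~\cite{CiuRand}, and for arbitrary
triangular holes of even side length when the interaction is defined by means
of tori~\cite{CiuScale}. The latter proof uses Laplace's method, divided
differences and a long determinant evaluation, and concerns distances that all
grow at the same rate. Ciucu and Krattenthaler~\cite{CKfree} later showed that
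a hole is attracted to a free boundary as a charge is to a conductor.

Gilmore~\cite{Gil} obtained Coulomb's law for collinear holes of even side
length at the centre of a large hexagon, together with its free boundary
analogue. His argument starts from Ciucu's factorisation
theorem~\cite{CiuFact} and from explicit $LU$-decompositions of two lattice
path matrices, which build on~\cite{GilThree}. It continues with summation and
transformation formulas for ${}_5F_4$, ${}_7F_6$ and ${}_4F_3$ series, and
controls the limit by an injection between sets of tilings. Formulas for the
entire inverse Kasteleyn matrix of a hexagon have also been found, by
Petrov~\cite{Pet} and by Gilmore~\cite{GilKast}.

The present article proves Gilmore's theorem without any of these tools. The
outline of~\cite{Gil} is retained: tilings are counted by two determinants,
these are reduced to determinants whose size depends only on the holes, and the
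result is compared with a Cauchy determinant. What changes is how the last two
steps are carried out. Firstly, the column index of each matrix is treated as a
complex variable, so that a reduced row is determined by its zeros and poles.
(Interpolation, in the form of an inverse Vandermonde matrix, plays a similar
part in~\cite{Pet}.) Secondly, the resulting partial fractions are kept intact,
which makes the interaction an \emph{exact} superposition of Cauchy
determinants. The only facts quoted in the proof of the main theorem are the
usual encoding of tilings by paths, the Lindstr\"om--Gessel--Viennot lemma,
Cauchy's determinant, and basic properties of the gamma function.

\section{Set-up and Results}

Draw the unit triangular lattice with one family of lines vertical. Let
$H_{n,2m}$ be the hexagon with sides $n,2m,n,n,2m,n$ whose sides of length $2m$
are vertical. Its centre is the origin, and its horizontal line of symmetry is
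called the \emph{axis}. Write $M(\cdot)$ for the number of tilings of a region
by unit rhombi.

Throughout, $\mathcal H$ is a finite set of disjoint lattice triangles of even
side length, called \emph{holes}, which lie inside the hexagon and are
symmetric about the axis. A hole $h$ of side $2s$ has \emph{charge} $q(h)=2s$
if it points right and $q(h)=-2s$ if it points left, and the total charge is
assumed to be zero. The \emph{interaction} of the holes is
\[
\omega_H(\mathcal H)=\lim_{n\to\infty}
\frac{M(H_{n,2m}\setminus\mathcal H)}{M(H_{n,2m})},\qquad 2m\sim n,
\]
where the holes stay fixed relative to the origin (this fixes the parity of
$n$). Let $d(h,h')$ be the Euclidean distance between the midpoints of the
vertical sides of $h$ and $h'$, and let $\delta$ be the least of these
distances. Any other choice of reference points in the holes gives the same
results. Constants implied by $O(\cdot)$ depend only on the number of holes and
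their side lengths.

The following is \cite[Theorem~1]{Gil}, with an error term added.

\begin{thm}\label{thm:main}
The limit $\omega_H(\mathcal H)$ exists, and as $\delta\to\infty$,
\[
\omega_H(\mathcal H)=\bigl(1+O(\delta^{-1})\bigr)\prod_{h\in\mathcal H}C_h
\prod_{\{h,h'\}\subseteq\mathcal H}d(h,h')^{\frac12q(h)q(h')},
\]
where the second product is over unordered pairs of distinct holes and
\[
C_h=\prod_{j=0}^{\frac12|q(h)|-1}\frac{3^{j+1/2}}{2\pi}\,(j!)^2 .
\]
\end{thm}

Suppose next that $\mathcal H$ consists of left pointing holes in the left half
of the hexagon together with their mirror images in the right half. Let
$M_|(\cdot)$ count the tilings that are symmetric about the vertical line
through the origin. These are the tilings of the left half when that line is a
free boundary. Define $\omega_V(\mathcal H)$ in the same way as
$\omega_H(\mathcal H)$, with $M_|$ in place of $M$. Combined with a theorem of
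Ciucu and Krattenthaler that is stated in Section~\ref{sec:asymp}, the same
calculation gives \cite[Theorem~2]{Gil}.

\begin{thm}\label{thm:free}
For such a set of holes, as $\delta\to\infty$,
\[
\omega_V(\mathcal H)=\bigl(1+O(\delta^{-1})\bigr)\prod_{h\in\mathcal H}K_h
\prod_{\{h,h'\}\subseteq\mathcal H}d(h,h')^{\frac14q(h)q(h')},
\]
where $K_h=\prod_{j=0}^{\frac12|q(h)|-1}3^{j/2}j!/\sqrt{2\pi}$.
\end{thm}

Choose coordinates with horizontal unit $\sqrt3$ and vertical unit $\frac12$,
and put $N=n/2$. The vertical sides of the hexagon then lie at $x=\pm N$, and
the lattice points on the axis are those with $x\in N+\mathbb Z$. To a hole of
side $2s$ with vertical side at $x$ attach $s$ \emph{sites}, namely
$x,x-1,\dots,x-s+1$ if it points left and $x,x+1,\dots,x+s-1$ if it points
right. Let $L$ and $R$ be the sets of sites of the left and right pointing
holes respectively. Since the total charge is zero they have the same size $p$,
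and since the holes are disjoint,
\begin{equation}\label{eq:apart}
r-l\notin\{0,-1\}\qquad(l\in L,\ r\in R).
\end{equation}

Section~\ref{sec:exact} gives an exact formula in terms of $L$ and $R$, and
Section~\ref{sec:asymp} extracts its asymptotics. Hexagons with $2m\sim\xi n$
for $\xi\ne1$ are treated in Remark~\ref{rmk:xi}.

\section{An Exact Formula}\label{sec:exact}

Several quantities below come in two versions, marked $-$ and $+$. The mark is
dropped in statements that hold for both. Set
\[
\alpha^-=\tfrac12,\qquad \alpha^+=\tfrac32,\qquad
c_0^-=\frac1\pi,\qquad c_0^+=\frac1{4\pi},
\]
and define
\[
c_t=c_0\binom{1-\alpha}{t}\Bigl(-\frac14\Bigr)^t,\qquad
W(z)=4^z\,\frac{\Gamma(N+z+\alpha)\,\Gamma(N+m-z)}
{\Gamma(N+m+z+1)\,\Gamma(N-z)} .
\]
Note that $W$ is finite and positive for $-N-\alpha<z<N$. This section is
devoted to the following formula.

\begin{thm}\label{thm:exact}
Let $E^-$ and $E^+$ be the $p\times p$ matrices with entries
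\begin{equation}\label{eq:E}
E_{l,r}=\sum_{t=0}^{N+l-1}\frac{c_t}{r-l+\alpha+t}\cdot
\frac{W(r)}{W(l-\alpha-t)}\qquad(l\in L,\ r\in R).
\end{equation}
Then $M(H_{n,2m}\setminus\mathcal H)=M(H_{n,2m})\cdot\det E^-\cdot\det E^+$.
\end{thm}

The first step is to treat the vertical sides of the hexagon as though they
belonged to two further holes, of side $2m$, with sites
\[
L_0=\{-N-i:0\le i<m\},\qquad R_0=\{N+i:0\le i<m\}.
\]
Put $\mu^\pm(k)=\binom{2k}{k}\pm\binom{2k}{k+1}$ for integers $k\ge0$, put
$\mu^\pm(k)=0$ for integers $k<0$, and let
\[
Q^\pm=\bigl(\mu^\pm(r-l)\bigr)_{l\in L_0\cup L,\ r\in R_0\cup R}.
\]

\begin{prop}\label{prop:paths}
$M(H_{n,2m}\setminus\mathcal H)=\det Q^-\cdot\det Q^+$.
\end{prop}

\begin{proof}
Join the midpoints of the two vertical sides of every rhombus that has such
sides. This is the usual bijection between tilings and families of
non-intersecting (that is, vertex-disjoint) paths with steps $(\frac12,\pm1)$
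that avoid the holes. The paths start on the west side of the hexagon and on
the vertical sides of the left pointing holes. They end on the east side and on
the vertical sides of the right pointing holes. No path with such end points
can leave the hexagon, whose slanted sides are parallel to the steps.

Consider a left pointing triangle of side $2s$ with vertical side at $x$. For
$0\le i<s$, extend the path that starts at $(x,2i+1)$ backwards along a
straight segment to $(x-i,1)$, and do the same symmetrically below the axis.
These segments cover all path vertices in the triangle except the points
$(x-i-\frac12,0)$. Conversely, in any non-intersecting family whose start
points include all the $(x-i,\pm1)$, no path visits $(x-i-\frac12,0)$, because
its next vertex would be a start point. By induction on $i$ the path from
$(x-i,\pm1)$ must then follow its segment, since a step towards the axis would
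land on one of these forbidden points or on the previous segment. Thus no other
path enters the triangle. The same holds for right pointing triangles, and for
the two sides of the hexagon. Hence tilings correspond to \emph{all}
non-intersecting families from the points $(l,\pm1)$, $l\in L_0\cup L$, to the
points $(r,\pm1)$, $r\in R_0\cup R$.

Order the start points from left to right, the lower point of each pair first,
and order the end points likewise. By the Lindstr\"om--Gessel--Viennot
lemma~\cite{Lin,GV}, the determinant of the matrix that counts paths from each
start point to each end point is the sum, over non-intersecting families, of
the sign of the permutation matching start points to end points. Every such
sign is $+1$. To see this, sweep a vertical line from left to right and keep a
list of the paths: first those that have ended, in the order of their end
points; then those that cross the line, from bottom to top; then those yet to
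begin, in the order of their start points. The list changes only at a site,
where two neighbouring paths are moved as a block. This is an even permutation,
and the list passes from the order of the start points to that of the end
points.

Finally, for $k=r-l\ge0$ there are $\binom{2k}k$ paths from $(l,\pm1)$ to
$(r,\pm1)$ and $\binom{2k}{k+1}$ paths from $(l,\pm1)$ to $(r,\mp1)$. Listing
the lower points first, in both rows and columns, turns the determinant into
\[
\det\begin{pmatrix}A&B\\B&A\end{pmatrix}=\det(A-B)\det(A+B),
\qquad A\pm B=Q^\pm.\qedhere
\]
\end{proof}

\begin{rmk}
The devices in this proof are familiar. A large hole is replaced by a string of
holes of side two in~\cite{CiuScale,Gil}. Forced steps are used to move the end
points of paths in determinants of Catalan numbers, such as $\det Q^-$,
in~\cite{Kra}. The last display is a matrix counterpart of the factorisation
theorem of~\cite{CiuFact}.
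\end{rmk}

Since $\binom{2k}k=4^k\Gamma(k+\frac12)/(\sqrt\pi\,k!)$, the sequence $\mu$
agrees at every integer other than $-1$ with the meromorphic function
\[
\mu(z)=\kappa\,\frac{4^z\,\Gamma(z+\alpha)}{\Gamma(z+2)},\qquad
\kappa^-=\frac1{\sqrt\pi},\quad\kappa^+=\frac2{\sqrt\pi}.
\]
By~\eqref{eq:apart}, this function gives every entry of $Q$. Its poles are
simple and lie at $z=-\alpha-t$ for $t=0,1,2,\dots$, with residues
\[
\kappa\,4^{-\alpha-t}\frac{(-1)^t}{t!\,\Gamma(2-\alpha-t)}=c_t .
\]

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $Q_0$ be the block of $Q$ with rows $L_0$ and columns $R_0$.
Proposition~\ref{prop:paths}, applied without holes, gives
$\det Q_0^-\det Q_0^+=M(H_{n,2m})\ne0$. So for each $l\in L$ there are
constants $\lambda_i$ such that
\[
S_l(z)=\mu(z-l)-\sum_{i=0}^{m-1}\lambda_i\,\mu(z+N+i)
\]
vanishes on $R_0$. Row operations now show that
\begin{equation}\label{eq:schur}
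\det Q=\det Q_0\cdot\det\bigl(S_l(r)\bigr)_{l\in L,\,r\in R},
\end{equation}
and it remains to prove that $S_l(r)=E_{l,r}$.

Write $W(z)=G(z)\prod_{r\in R_0}(r-z)$, where
$G(z)=4^z\Gamma(N+z+\alpha)/\Gamma(N+m+z+1)$. With the notation
$(a)_j=a(a+1)\cdots(a+j-1)$,
\begin{align*}
\frac{\mu(z+N+i)}{G(z)}&=\kappa\,4^{N+i}\,(z+N+\alpha)_i\,(z+N+i+2)_{m-1-i},\\
\frac{\mu(z-l)}{G(z)}&=\kappa\,4^{-l}\,
\frac{(z-l+2)_{N+l+m-1}}{(z-l+\alpha)_{N+l}} .
\end{align*}
Hence $S_l/G$ is a polynomial of degree less than $N+l+m$ divided by
$(z-l+\alpha)_{N+l}$. This polynomial vanishes at the $m$ points of $R_0$,
because $G$ is finite and non-zero there. It follows that $S_l/W$ is a rational
function that vanishes at infinity and has at most simple poles, located at
\[
z_t=l-\alpha-t\qquad(0\le t<N+l).
\]
At $z_t$ the function $W$ is finite and non-zero, each $\mu(z+N+i)$ is regular,
and $\mu(z-l)$ has residue $c_t$. The partial fraction expansion of $S_l/W$ is
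therefore
\[
\frac{S_l(z)}{W(z)}=\sum_{t=0}^{N+l-1}\frac{c_t}{W(z_t)}\cdot\frac1{z-z_t},
\]
and setting $z=r$ gives~\eqref{eq:E}.
\end{proof}

\section{Asymptotics}\label{sec:asymp}

Two limits remain to be taken: first the hexagon grows, and then the holes move
apart. Observe that $|c_t|\le4^{-t}$, and that by the binomial theorem the sum
$\gamma=\sum_{t\ge0}c_t=c_0(3/4)^{1-\alpha}$ takes the values
\begin{equation}\label{eq:gamma}
\gamma^-=\frac{\sqrt3}{2\pi},\qquad\gamma^+=\frac1{2\pi\sqrt3}.
\end{equation}

\begin{prop}\label{prop:limit}
As $n\to\infty$ with $2m\sim n$, the entry $E_{l,r}$ tends to
\[
F_{l,r}=\sum_{t=0}^\infty\frac{c_t}{r-l+\alpha+t}.
\]
\end{prop}

\begin{proof}
Since $\Gamma(x+a)/\Gamma(x+b)\sim x^{a-b}$ as $x\to\infty$, for each fixed $t$
\begin{equation}\label{eq:ratio}
\frac{W(r)}{W(z_t)}\sim\Bigl(\frac{2N}{N+m}\Bigr)^{2(r-z_t)}\longrightarrow1 .
\end{equation}
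For $1\le t<N+l$ one has $0<N+z_t+\alpha<n$, so
\begin{equation}\label{eq:step}
\frac{W(z_{t-1})}{W(z_t)}
=4\cdot\frac{N+z_t+\alpha}{N+z_t+m+1}\cdot\frac{N-1-z_t}{N+m-1-z_t}
\le\frac{4n}{n+m-1}.
\end{equation}
The right hand side tends to $8/3$. For large $n$, therefore, the $t$-th term
of~\eqref{eq:E} is at most $2(3/4)^t\,W(r)/W(z_0)$ in absolute value, and
dominated convergence applies.
\end{proof}

Thus $\omega_H(\mathcal H)$ exists and equals $\det F^-\det F^+$. Write
$L=\{l_1,\dots,l_p\}$ and $\mathbf r=(r_1,\dots,r_p)$ for the elements of $R$,
let $\Delta(\mathbf y)=\prod_{i<j}(y_j-y_i)$, and recall Cauchy's determinant
\[
\Phi(\mathbf y)=\det\Bigl(\frac1{y_j-l_i}\Bigr)_{1\le i,j\le p}
=\frac{\Delta(\mathbf y)\prod_{i<j}(l_i-l_j)}{\prod_{i,j}(y_j-l_i)} .
\]

\begin{prop}\label{prop:cauchy}
$\det F=\bigl(\gamma^p+O(\delta^{-1})\bigr)\,\Phi(\mathbf r)$ as
$\delta\to\infty$.
\end{prop}

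\begin{proof}
Linearity in each column gives
$\det F=\sum_{\mathbf t}c_{\mathbf t}\,
\Phi(r_1+\alpha+t_1,\dots,r_p+\alpha+t_p)$, where $\mathbf t$ runs over
$p$-tuples of non-negative integers and $c_{\mathbf t}=c_{t_1}\cdots c_{t_p}$.
By Cauchy's formula,
\begin{equation}\label{eq:sum}
\frac{\det F}{\Phi(\mathbf r)}=\sum_{\mathbf t}c_{\mathbf t}
\prod_{i<j}\Bigl(1+\frac{t_j-t_i}{r_j-r_i}\Bigr)
\prod_{i,j}\Bigl(1-\frac{\alpha+t_j}{r_j-l_i+\alpha+t_j}\Bigr).
\end{equation}
Put $T=2+t_1+\dots+t_p$. If $k=r_j-l_i$ and $u=\alpha+t_j$, then $k+u$ is half
an odd integer. So $|k|\le(1+2u)|k+u|$, and $|u/(k+u)|\le3T^2/|k|$. For large
$\delta$, sites of different holes differ by at least $\delta/2$. Every factor
in the two products is therefore $1+O(T^2/\delta)$, except for those in the
first product for which $r_i$ and $r_j$ belong to the same hole, and these are
$O(T)$. As $\sum_{\mathbf t}|c_{\mathbf t}|T^b$ is finite for every $b$,
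keeping only the exceptional factors changes~\eqref{eq:sum} by
$O(\delta^{-1})$.

What is left is a product of sums, one for each right pointing hole. A hole
with sites $\mathbf y=(y_1,\dots,y_s)$ contributes
\[
\sum_{t_1,\dots,t_s}c_{t_1}\cdots c_{t_s}
\frac{\Delta(\mathbf y+\mathbf t)}{\Delta(\mathbf y)}
=\frac1{\Delta(\mathbf y)}
\det\Bigl(\sum_{t\ge0}c_t\,(y_j+t)^{i-1}\Bigr)_{1\le i,j\le s}=\gamma^s,
\]
because the $(i,j)$-entry is $\gamma y_j^{i-1}$ plus lower powers of $y_j$,
with coefficients independent of $j$. The exponents $s$ add up to $p$.
\end{proof}

\begin{rmk}
In~\cite{Gil} each entry is replaced by its leading term before the determinant
is taken. When a hole has side greater than two, the terms of the determinant
cancel to leading order, so such a replacement needs a further estimate. The
corresponding cancellation on the torus is handled in~\cite{CiuScale} by
divided differences. In~\eqref{eq:sum} it has already taken place inside each
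Cauchy determinant.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give each site $x$ the sign $\epsilon_x=1$ if $x\in R$ and $\epsilon_x=-1$ if
$x\in L$. The sum of $\epsilon_x\epsilon_y$ over pairs of distinct sites is
$-p$, so
\[
|\Phi(\mathbf r)|=3^{p/2}\prod_{\{x,y\}\subseteq L\cup R}
\bigl(\sqrt3\,|x-y|\bigr)^{\epsilon_x\epsilon_y},
\]
where $\sqrt3\,|x-y|$ is the Euclidean distance between $x$ and $y$. The pairs
within a hole of side $2s$ contribute $\prod_{j=0}^{s-1}3^{j/2}j!$. The pairs
with one site in $h$ and the other in $h'$ contribute
$(1+O(\delta^{-1}))\,d(h,h')^{q(h)q(h')/4}$. Since there are $2p$ sites in all,
\begin{equation}\label{eq:Phi}
|\Phi(\mathbf r)|=\bigl(1+O(\delta^{-1})\bigr)(2\pi\sqrt3)^p
\prod_{h\in\mathcal H}K_h
\prod_{\{h,h'\}\subseteq\mathcal H}d(h,h')^{\frac14q(h)q(h')},
\end{equation}
with $K_h$ as in Theorem~\ref{thm:free}. Proposition~\ref{prop:cauchy}
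and~\eqref{eq:gamma} give
\[
\omega_H(\mathcal H)=\det F^-\det F^+
=\bigl(1+O(\delta^{-1})\bigr)(2\pi)^{-2p}\,\Phi(\mathbf r)^2 .
\]
The theorem follows on inserting~\eqref{eq:Phi}, because
$3^p\prod_hK_h^2=\prod_hC_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $M_-(\cdot)$ count the tilings that are symmetric about the axis. Ciucu and
Krattenthaler \cite[Theorem~2.1 and (1.1)]{CKfact} proved that
$M=M_-\cdot M_|$ for any region obtained from $H_{n,2m}$ by removing a possibly
empty set of left pointing triangles of side two along the left half of the
axis, together with their mirror images. Contiguous triangles force larger
ones, so this applies to $H_{n,2m}\setminus\mathcal H$.

In the proof of Proposition~\ref{prop:paths}, tilings symmetric about the axis
correspond to non-intersecting families from the points $(l,1)$ to the points
$(r,1)$ that stay strictly above the axis. By the reflection principle, $Q^-$
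is the matrix that counts such paths. Every start point now lies to the left of
every end point, so the paths are nested and only one permutation occurs. Hence
$M_-=|\det Q^-|$, and consequently $M_|=|\det Q^+|$, with or without the holes.
By~\eqref{eq:schur} and Proposition~\ref{prop:limit},
$\omega_V(\mathcal H)=|\det F^+|$. It remains to apply
Proposition~\ref{prop:cauchy}, \eqref{eq:gamma} and~\eqref{eq:Phi}.
\end{proof}

\begin{rmk}\label{rmk:xi}
Suppose instead that $2m\sim\xi n$ for some fixed $\xi>0$, and put
$\rho=4/(1+\xi)^2<4$. The limit in~\eqref{eq:ratio} becomes
$\rho^{r-l+\alpha+t}$, and the bound in~\eqref{eq:step} tends to
$8/(2+\xi)<4$. Proposition~\ref{prop:limit} therefore holds with $c_t$ replaced
by $c_t\rho^t$ and with an extra factor $\rho^{r-l+\alpha}$, which may be taken
out of the rows and columns. The proof of Proposition~\ref{prop:cauchy} is
unchanged, with $\gamma=c_0(1-\rho/4)^{1-\alpha}$, and the product
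$\gamma^-\gamma^+$ is still $(2\pi)^{-2}$. So Theorem~\ref{thm:main} remains
true, with an implied constant that also depends on $\xi$, once its right hand
side is multiplied by
\[
\rho^{\,2\left(p+\sum_{r\in R}r-\sum_{l\in L}l\right)} .
\]
This identifies the exponential factor observed in~\cite[Section~4]{Gil}: it is
governed by the dipole moment of the holes.
\end{rmk}

\end{document}
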